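\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Est}{\mathbb{E}^n_{\mathrm{st}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
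\newcommand{\tri}[6]{#1\xrightarrow{#2}#3\xrightarrow{#4}#5\overset{#6}{\dra}}

\begin{document}

\title{$n$-exangulated structures on $n$-rigid subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ we show that every $n$-rigid subcategory of an extriangulated category carries a largest induced $n$-exangulated structure. For an $n$-cluster tilting subcategory, the whole $n$-th extension functor satisfies all axioms of an $n$-exangulated category except possibly the exactness of conflations, and we give a necessary and sufficient condition for this last axiom. We need neither projectives, injectives, weak idempotent completeness nor an enhancement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $n$-cluster tilting subcategories of higher Auslander--Reiten theory \cite{I} have a homological algebra of their own, built on complexes with $n+2$ terms. Such a subcategory is $n$-exact if the ambient category is exact \cite{J}. It is $(n+2)$-angulated if the ambient category is triangulated and the subcategory is stable under $[n]$ \cite{GKO}. Herschend, Liu and Nakaoka unified these results by means of $n$-exangulated categories. Their main theorem \cite[Theorem 5.39]{HLN} says that an $n$-cluster tilting subcategory $\T$ of an extriangulated category $(\C,\E,\s)$ is $n$-exangulated, with extension functor $\E^n$ and with a realization $\s^n$ obtained by splicing $n$ conflations of $\C$. It has three hypotheses. The category $\C$ must have enough projectives and injectives, it must satisfy condition (WIC), which amounts to weak idempotent completeness \cite{Kl1}, and $\T$ must be \emph{nicely embedded}, that is, satisfy \cite[Condition 5.21]{HLN}.

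These hypotheses have since been relaxed for special ambient categories. For exact $\C$, Kvamme \cite{Kv} described the $n$-exact structure without weak idempotent completeness. He also treated weakly idempotent complete subcategories which are only $n$-rigid and closed under $n$-extensions. For $n$-cluster tilting subcategories of exact dg-categories, Mochizuki and Nakaoka \cite[Theorems A and B]{MN} obtained an $n$-exangulated structure whenever the Hom-complexes have no cohomology in degrees strictly between $-n$ and $0$.

Here we determine what is true when all three hypotheses are dropped and no enhancement is given. Let $n\ge2$ and let $\T$ be any $n$-cluster tilting subcategory. We show that $\s^n$ is always a well-defined realization of $\E^n$, and that it satisfies every axiom except possibly (R1), the exactness of conflations. We then show that (R1) holds \emph{if and only if} $\T$ satisfies Condition~\ref{cond:N}, a form of nice embeddedness which does not mention projectives or injectives (see Theorem~\ref{thm:CT}). Thus the first two hypotheses of \cite[Theorem 5.39]{HLN} are superfluous, and the third is necessary.

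It would be best to have no condition at all. Taken literally this is impossible: for each $n\ge2$ there is an $n$-cluster tilting subcategory on which $\E^n$ has no exact realization whatsoever (see Example~\ref{ex:A2}). An unconditional theorem does hold once $\E^n$ is replaced by a canonical subfunctor $\Est$, and it does not even require $\T$ to be cluster tilting. We prove that $(\T,\Est,\s^n)$ is $n$-exangulated for \emph{every} $n$-rigid subcategory $\T$, and that $\Est$ is the largest subfunctor of $\E^n$ with this property (see Theorem~\ref{thm:rigid}). Its definition is modelled on the stable sequences which form the maximal exact structure of Sieg--Wegner and Crivei \cite{SW,C}; see \cite{Kl2} for maximal $n$-exact structures. We do not address the converse problem of embedding a given $n$-exangulated category in an extriangulated one.

Section~\ref{sec:dec} constructs $\s^n$ for an $n$-rigid subcategory, without using exactness. Section~\ref{sec:rigid} verifies the remaining axioms and introduces $\Est$. Section~\ref{sec:CT} deals with $n$-cluster tilting subcategories, and Section~\ref{sec:ex} contains examples.

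\section{Decomposable extensions}\label{sec:dec}
Throughout, $n\ge2$ and $(\C,\E,\s)$ is an extriangulated category \cite{NP}. So that higher extensions are defined, we assume either that $\C$ is essentially small or that it has enough projectives and injectives. Subcategories are full, additive and closed under isomorphisms.

\subsection{Extriangulated categories}
We write $a\delta c$ for $a_*c^*\delta$, and we write cup products by juxtaposition too.

\begin{fact}[{\cite[Section 3]{GNP}, \cite[Sections 5.1 and 5.2]{HLN}}]\label{fact:high}
There are biadditive functors $\E^k$ for $k\ge0$, with $\E^0=\C(-,-)$ and $\E^1=\E$, and associative biadditive products $\E^j(B,A)\times\E^k(C,B)\to\E^{j+k}(C,A)$ extending the action of morphisms, such that the following hold.
\begin{enumerate}
\item For any $\s$-triangle $\tri AxByC\delta$, any $U\in\C$ and any $k\ge0$, multiplication by $x,y,\delta$ gives exact sequences
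\begin{gather*}
\E^k(U,A)\to\E^k(U,B)\to\E^k(U,C)\to\E^{k+1}(U,A)\to\E^{k+1}(U,B),\\
\E^k(C,U)\to\E^k(B,U)\to\E^k(A,U)\to\E^{k+1}(C,U)\to\E^{k+1}(B,U).
\end{gather*}
\item For $k\ge1$, each element of $\E^k(C,A)$ is a product of $k$ elements of degree $1$.
\end{enumerate}
\end{fact}

These properties are self-dual, and they are all that we use about $\E^k$. We also need the following. The first two statements are contained in the axioms (ET4) and (ET4$\op$). The next two are \cite[Proposition 1.20]{LN} and its dual, and the last is contained in \cite[Proposition 3.15]{NP}.

\begin{fact}\label{fact:tri}
All sequences below are $\s$-triangles.
\begin{itemize}
\item[(O)] Given $\tri AfB{f'}D{}$ and $\tri BgC{}F{\delta'}$, there are $\tri A{gf}C{}E{}$ and $\tri D{}E{}F{f'\delta'}$.
\item[(O$\op$)] Given $\tri D{f'}AfB\delta$ and $\tri F{g'}BgC{}$, there are $\tri EhA{gf}C{\delta''}$ and $\tri DdEeF{\delta g'}$ with $hd=f'$, $fh=g'e$ and $\delta''g=d\delta$.
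\item[(S)] Given $\tri AxByC\delta$ and $\tri{A'}{x'}{B'}{y'}C{a\delta}$, there is $b$ with $bx=x'a$ and $y'b=y$ which gives $\tri A{\sm{x\\-a}}{B\oplus A'}{[b\ x']}{B'}{\delta y'}$.
\item[(S$\op$)] Given $\tri AxByC{\delta'c}$ and $\tri A{x'}{B'}{y'}{C'}{\delta'}$, there is $b$ with $bx=x'$ and $y'b=cy$ which gives $\tri B{\sm{-y\\b}}{C\oplus B'}{[c\ y']}{C'}{x\delta'}$.
\item[(P)] Given $\tri AxByC\delta$ and $\tri{A'}{x'}{B'}{y'}C{}$, there are $\tri AmP{p'}{B'}{\delta y'}$ and $\tri{A'}{m'}PpB{}$ with $pm=x$ and $p'm'=x'$.
\end{itemize}
\end{fact}

\subsection{$n$-exangulated categories}
We recall the definitions from \cite[Section 2]{HLN}. Let $\T$ be an additive category with a biadditive functor $\G\colon\T\op\times\T\to\mathit{Ab}$. Complexes $X$ in $\T$ are concentrated in degrees $0,\dots,n+1$. A pair $\pr X\delta$ with $\delta\in\G(X^{n+1},X^0)$ is an \emph{attached complex} if $d_X^0\delta=0$ and $\delta d_X^n=0$. A morphism $\pr X\delta\to\pr Y\rho$ is a chain map $f$ with $f^0\delta=\rho f^{n+1}$. An attached complex is an \emph{$n$-exangle} if
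\begin{gather*}
\T(U,X^0)\to\cdots\to\T(U,X^{n+1})\to\G(U,X^0),\\
\T(X^{n+1},U)\to\cdots\to\T(X^0,U)\to\G(X^{n+1},U)
\end{gather*}
are exact for all $U\in\T$. We write $[X]=[Y]$ if there is a homotopy equivalence $X\to Y$ whose components in degrees $0$ and $n+1$ are identities.

Let $f$ be a morphism of attached complexes which is a homotopy equivalence. Then its source is an $n$-exangle if and only if its target is. Any homotopy inverse $g$ is again a morphism of attached complexes, and $g$ can be chosen so that $g^0=1$ if $f^0=1$, and $g^{n+1}=1$ if $f^{n+1}=1$ \cite[Claim 2.8, Propositions 2.10 and 2.16]{HLN}.

For a morphism $f\colon\pr X\delta\to\pr Y\rho$ with $f^0=1$, the \emph{mapping cone} $M_f$ is
\[
X^1\xrightarrow{\sm{-d_X^1\\f^1}}X^2\oplus Y^1\xrightarrow{\sm{-d_X^2&0\\f^2&d_Y^1}}\cdots\to X^{n+1}\oplus Y^n\xrightarrow{[f^{n+1}\ d_Y^n]}Y^{n+1},
\]
and $\pr{M_f}{d_X^0\rho}$ is attached. This is a subcomplex of the usual cone, with contractible quotient $X^0\xrightarrow{1}X^0$. Hence there is a triangle in $K^b(\T)$
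\begin{equation}\label{eq:cone}
X\xrightarrow{f}Y\to M_f\to X[1].
\end{equation}

Suppose that each $\delta\in\G(C,A)$ is assigned a class $\mathfrak t(\delta)=[X]$ with $X^0=A$ and $X^{n+1}=C$. We then call $\pr X\delta$ \emph{distinguished}, $d_X^0$ a \emph{$\mathfrak t$-inflation} and $d_X^n$ a \emph{$\mathfrak t$-deflation}. The triple $(\T,\G,\mathfrak t)$ is \emph{$n$-exangulated} if the following axioms and their duals hold.
\begin{itemize}
\item[(R0)] If $\pr X\delta$, $\pr Y\rho$ are distinguished and $a\delta=\rho c$, then $(a,c)$ has a \emph{lift}, that is, a chain map $f\colon X\to Y$ with $f^0=a$ and $f^{n+1}=c$.
\item[(R1)] Distinguished pairs are $n$-exangles.
\item[(R2)] $\pr{A\xrightarrow{1}A\to0\to\cdots\to0}{0}$ is distinguished for every $A$.
\item[(EA1)] $\mathfrak t$-inflations are closed under composition.
\item[(EA2)] If $\pr X{\rho c}$ and $\pr Y\rho$ are distinguished, then $(1,c)$ has a lift $f$ for which $\pr{M_f}{d_X^0\rho}$ is distinguished.
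\end{itemize}
One calls $\mathfrak t$ a \emph{realization} if (R0) holds, and an \emph{exact realization} if (R1), (R2) and the dual of (R2) hold as well.

\subsection{Decompositions}
From now on $\T\subseteq\C$ is an \emph{$n$-rigid} subcategory, so $\E^k(\T,\T)=0$ for $1\le k\le n-1$. We regard $\E^n$ as a bifunctor on $\T$.

\begin{dfn}[{cf.\ \cite[Definition 5.27]{HLN}}]
Let $A,C\in\T$. A \emph{decomposition} of $\delta\in\E^n(C,A)$ is a sequence of $\s$-triangles
\begin{equation}\label{eq:dec}
\tri{M^{i-1}}{m^{i-1}}{X^i}{e^i}{M^i}{\delta_i}\qquad(1\le i\le n)
\end{equation}
with $M^0=A$, $M^n=C$, $X^i\in\T$ and $\delta=\delta_1\cdots\delta_n$. Put $X^0=A$, $X^{n+1}=C$, $e^0=1$, $m^n=1$ and $d_X^i=m^ie^i$. Then $\pr X\delta$ is an attached complex. We call both $\pr X\delta$ and $\delta$ \emph{decomposable}.
\end{dfn}

\begin{lem}\label{lem:basic}
For a decomposition \eqref{eq:dec} and $U\in\T$, the following statements and their duals hold.
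\begin{enumerate}
\item $\E(U,M^i)=0$ for $0\le i\le n-2$, and $\E^{n-1}(U,M^i)=0$ for $2\le i\le n$.
\item Multiplication by $\delta_1\cdots\delta_{n-1}$ is an injection $\E(U,M^{n-1})\to\E^n(U,A)$.
\item The following sequence is exact.
\[
\T(U,X^{n-1})\to\T(U,X^n)\to\T(U,C)\xrightarrow{\delta}\E^n(U,A)\to\E^n(U,X^1)\to\E^n(U,X^2)
\]
\item For $1\le i\le n-1$, the homology of $\T(U,X)$ at $X^i$ is isomorphic to the kernel of $\C(U,m^i)$.
\end{enumerate}
In particular, $\pr X\delta$ is an $n$-exangle if and only if $\T(U,X)$ and $\T(X,U)$ are exact at $X^1,\dots,X^n$ for all $U\in\T$.
\end{lem}
\begin{proof}
By rigidity, multiplication by $\delta_i$ is a map $\E^k(U,M^i)\to\E^{k+1}(U,M^{i-1})$ which is injective for $1\le k\le n-1$ and surjective for $0\le k\le n-2$. So $\E(U,M^i)$ embeds in $\E^{i+1}(U,A)$ for $i\le n-1$, and $\E^{n-1}(U,M^i)$ is a quotient of $\E^{i-1}(U,C)$ for $i\ge1$. This gives (1) and (2).

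By (1), $\C(U,e^i)$ is surjective for $1\le i\le n-1$. This gives (4) and exactness at $\T(U,X^n)$. Exactness at $\T(U,C)$ follows from (2). The kernel of $d_X^0$ on $\E^n(U,A)$ is $\delta_1\E^{n-1}(U,M^1)$, which equals $\delta\,\T(U,C)$ by the surjectivity above. Finally $m^1$ is injective on $\E^n(U,M^1)$, since $\E^{n-1}(U,M^2)=0$. This gives exactness at $\E^n(U,X^1)$.
\end{proof}

\subsection{Mapping cones and the realization $\s^n$}
The next construction is that of \cite[Proposition 5.33 and Corollary 5.35]{HLN}. We repeat it to show that only rigidity is involved.

\begin{prop}\label{prop:cone}
Let $\pr X\delta$ and $\pr Y\rho$ be decomposable, and let $a\delta=\rho c$. Then $(a,c)$ has a lift $f$. If $a=1$, then $f$ can be chosen so that $\pr{M_f}{d_X^0\rho}$ is decomposable.
\end{prop}
\begin{proof}
Use \eqref{eq:dec} for $X$ and $\tri{N^{i-1}}{s^{i-1}}{Y^i}{t^i}{N^i}{\rho_i}$ for $Y$. We first find $\ell^i\colon M^i\to N^i$ with $\ell^0=a$, $\ell^n=c$ and
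\[
\ell^{i-1}\delta_i=\rho_i\ell^i\qquad(1\le i\le n).
\]
For $i\le n-1$, given $\ell^{i-1}$, it suffices to see that $s^{i-1}\ell^{i-1}\delta_i\in\E(M^i,Y^i)$ vanishes. For $i\ge2$ this group is zero by the dual of Lemma~\ref{lem:basic}(1). For $i=1$, the product of this element with $\delta_2\cdots\delta_n$ is $d_Y^0\rho c=0$, and the dual of Lemma~\ref{lem:basic}(2) applies. The equation for $i=n$ holds after multiplication by $\rho_1\cdots\rho_{n-1}$, hence holds by Lemma~\ref{lem:basic}(2). Completing each $(\ell^{i-1},\ell^i)$ to a morphism of $\s$-triangles gives a lift.

Now let $a=1$. Put $\tau_i=\rho_i\ell^i$ and take $\s$-triangles $\tri{N^{i-1}}{u^i}{L^i}{v^i}{M^i}{\tau_i}$. For $i=1$ take the first triangle of $X$, and put $x^1=1$. For $i\ge2$, (S) gives $x^i\colon X^i\to L^i$ with $x^im^{i-1}=u^i\ell^{i-1}$ and $v^ix^i=e^i$, together with an $\s$-triangle
\begin{equation}\label{eq:aux}
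\tri{M^{i-1}}{\sm{m^{i-1}\\-\ell^{i-1}}}{X^i\oplus N^{i-1}}{[x^i\ u^i]}{L^i}{}.
\end{equation}
For $1\le i\le n-1$, apply (O$\op$) to
\[
\tri{N^{i-1}}{\sm{0\\s^{i-1}}}{X^{i+1}\oplus Y^i}{1\oplus t^i}{X^{i+1}\oplus N^i}{[0\ \rho_i]}
\]
and to \eqref{eq:aux} for $i+1$. The resulting triangle $N^{i-1}\xrightarrow{d}E\xrightarrow{e}M^i$ realizes $-\tau_i$, so we may take $E=L^i$, $d=u^i$ and $e=-v^i$. The equations in (O$\op$) then show that the other triangle has the form
\begin{equation}\label{eq:new1}
\tri{L^i}{\sm{-m^iv^i\\y^i}}{X^{i+1}\oplus Y^i}{[x^{i+1}\ \,u^{i+1}t^i]}{L^{i+1}}{\partial_i}
\end{equation}
with $y^iu^i=s^{i-1}$, $t^iy^i=\ell^iv^i$ and $\partial_iu^{i+1}=u^i\rho_i$. For $i=n$, (S$\op$) gives $y^n$ satisfying the first two of these equations, and an $\s$-triangle
\begin{equation}\label{eq:new2}
\tri{L^n}{\sm{-v^n\\y^n}}{X^{n+1}\oplus Y^n}{[c\ t^n]}{Y^{n+1}}{u^n\rho_n}.
\end{equation}
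Put $f^i=y^ix^i$. Then $f^im^{i-1}=s^{i-1}\ell^{i-1}$ and $t^if^i=\ell^ie^i$, so $f=(1,f^1,\dots,f^n,c)$ is a lift. Since
\[
\begin{bmatrix}-m^iv^i\\y^i\end{bmatrix}[x^i\ \ u^it^{i-1}]=\begin{bmatrix}-d_X^i&0\\f^i&d_Y^{i-1}\end{bmatrix}\qquad(2\le i\le n),
\]
the triangles \eqref{eq:new1} and \eqref{eq:new2} splice to $M_f$. The product of their classes is $\partial_1\cdots\partial_{n-1}u^n\rho_n=u^1\rho_1\cdots\rho_n=d_X^0\rho$.
\end{proof}

In \cite{HLN}, uniqueness of decompositions is deduced from their exactness. We deduce it from the mapping cone instead.

\begin{lem}\label{lem:unique}
Let $\pr X\delta$ and $\pr Y\rho$ be decomposable with $X^0=Y^0$. If $\delta=\rho c$ and $\rho=\delta c'$, then $(1,c)$ has a lift which is a homotopy equivalence. In particular $[X]=[Y]$ if $\delta=\rho$.
\end{lem}
\begin{proof}
First consider a decomposition \eqref{eq:dec} of a zero extension. Then $\delta_n=0$ by Lemma~\ref{lem:basic}(2). If $\delta_{i+1}=0$ with $i\ge1$, then $M^i$ is a retract of $X^{i+1}$, and so $\E(M^i,M^{i-1})=0$ by Lemma~\ref{lem:basic}(1). Thus all the triangles split, and the complex is contractible.

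Now take $f$ as in Proposition~\ref{prop:cone}. Since $d_X^0\rho=d_X^0\delta c'=0$, the cone $M_f$ is contractible. By \eqref{eq:cone}, $f$ is a homotopy equivalence.
\end{proof}

\begin{dfn}
For decomposable $\pr X\delta$, put $\s^n(\delta)=[X]$. A pair $\pr Y\delta$ is called \emph{distinguished} if $\delta$ is decomposable and $\s^n(\delta)=[Y]$.
\end{dfn}

This is well-defined by Lemma~\ref{lem:unique}. Distinguished pairs are attached complexes. They satisfy Lemma~\ref{lem:basic}(3) and its dual, because the exactness asserted there depends only on $[X]$.

\begin{lem}\label{lem:invariance}
Let $\pi\colon\pr X\delta\to\pr Y\rho$ be a morphism of attached complexes which is a homotopy equivalence, with $\pi^0=1$ or $\pi^{n+1}=1$. Suppose that $\delta$ and $\rho$ are decomposable. Then $\pr X\delta$ is distinguished if and only if $\pr Y\rho$ is.
\end{lem}
\begin{proof}
By duality assume $\pi^0=1$, and take a homotopy inverse $\iota$ with $\iota^0=1$. Then $\delta=\rho\pi^{n+1}$ and $\rho=\delta\iota^{n+1}$. By symmetry we may suppose that $\pr Y\rho$ is distinguished, and then that it is decomposable. Let $\pr Z\delta$ be decomposable. By Lemma~\ref{lem:unique}, $(1,\pi^{n+1})$ lifts to a homotopy equivalence $f\colon Z\to Y$. The end components of $\iota f$ are $1$ and $\iota^{n+1}\pi^{n+1}=1-d_X^n\varphi$, for some $\varphi\colon X^{n+1}\to X^n$. Modifying $\iota f$ by the homotopy $\varphi$ shows $[Z]=[X]$.
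\end{proof}

\section{From $n$-rigid subcategories to $n$-exangulated categories}\label{sec:rigid}

\subsection{The axioms other than exactness}
In this subsection $\G\subseteq\E^n$ is an additive subfunctor on $\T$ all of whose elements are decomposable. The following lemma is a variant of Klapproth's strong obscure axiom \cite{Kl1}. It is what makes (WIC) unnecessary.

\begin{lem}\label{lem:obscure}
Let $\pr W\theta$ be decomposable with $\theta\in\G$. Let $f\colon W^0\to B$ be a morphism in $\T$ with $f=pd_W^0$ and $d_W^0=qf$ for some $p,q$. Then $f$ is an inflation of $(\T,\G,\s^n)$.
\end{lem}
\begin{proof}
Write $d^i=d_W^i$. Since $(1-qp)d^0=0$, the dual of Lemma~\ref{lem:basic}(3) gives $s\colon W^2\to W^1$ with $1-qp=sd^1$. Let $Y$ be the complex
\[
W^0\xrightarrow{f}B\xrightarrow{\sm{d^1q\\1-pq}}W^2\oplus B\xrightarrow{\sm{d^2&0\\s&-q}}W^3\oplus W^1\xrightarrow{[d^3\ 0]}W^4\xrightarrow{d^4}\cdots,
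\]
which stops in degree $n+1$. We have chain maps
\[
\pi=(1,q,[1\ 0],[1\ 0],1,\dots)\colon Y\to W,\qquad
\iota=\left(1,p,\sm{1-d^1s\\ps},\sm{1\\0},1,\dots\right)\colon W\to Y.
\]
The map $1-\pi\iota$ is null-homotopic by the homotopy whose only component is $s$. The map $1-\iota\pi$ is null-homotopic by the homotopy with components $[0\ 1]\colon Y^2\to Y^1$ and $\sm{0&d^1\\0&-p}\colon Y^3\to Y^2$. The pair $\pr Y{\theta\pi^{n+1}}$ is attached and $\theta\pi^{n+1}\in\G$, so this pair is distinguished by Lemma~\ref{lem:invariance}.
\end{proof}

\begin{cond}\label{cond:closed}
For any decomposable $\pr X\delta$ with $\delta\in\G$ and any $D\in\T$, the following statement and its dual hold: if $\theta\in\E^n(D,X^0)$ satisfies $d_X^0\theta\in\G$, then $\theta\in\G$.
\end{cond}

\begin{prop}\label{prop:axioms}
If $\G$ satisfies Condition~\ref{cond:closed}, then $(\T,\G,\s^n)$ satisfies all axioms of an $n$-exangulated category except possibly {\rm(R1)}.
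\end{prop}
\begin{proof}
The hypotheses are self-dual, so we omit the dual axioms. (R0) follows from Proposition~\ref{prop:cone}, and (R2) is clear.

(EA2) Let $\pr{X'}{\rho c}$ and $\pr{Y'}\rho$ be distinguished. Choose decomposable pairs $\pr X{\rho c}$, $\pr Y\rho$ and homotopy equivalences $w\colon X'\to X$, $y\colon Y\to Y'$ whose end components are identities. Take $f\colon X\to Y$ as in Proposition~\ref{prop:cone}. Then $w$ and $y$ induce morphisms
\[
\pr{M_f}{d_X^0\rho}\longleftarrow\pr{M_{fw}}{d_{X'}^0\rho}\longrightarrow\pr{M_{yfw}}{d_{X'}^0\rho}.
\]
They are identities in degree $n+1$, and they are homotopy equivalences by \eqref{eq:cone}. By Lemma~\ref{lem:invariance}, $yfw$ is a lift as required.

(EA1) Let $\pr Y\delta$ and $\pr Z\zeta$ be distinguished, with $\delta,\zeta\in\G$ and $Z^0=Y^1$. Put $A=Y^0$, $f=d_Y^0$ and $g=d_Z^0$. We use Lemma~\ref{lem:basic}(3) and its dual repeatedly.

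Take a decomposable pair $\pr V{d_Y^1\zeta}$ and put $p=d_V^n$. Since $d_Y^1\zeta p=0$, we have $\zeta p=f\eta$ for some $\eta\in\E^n(V^n,A)$. If $\pr X\delta$ is decomposable, then $d_X^0$ factors through $f$, so $d_X^0\eta\in\G$. Condition~\ref{cond:closed} gives $\eta\in\G$. Hence
\[
\theta=[\delta\ \eta]\in\G(Y^{n+1}\oplus V^n,A),
\]
and $gf\theta=0$. Conversely, let $h$ be a morphism in $\T$ with $h\theta=0$. From $h\delta=0$ we get $h=h'f$. Then $h'\zeta p=h\eta=0$, so $h'\zeta=h''d_Y^1\zeta$ for some $h''$. Thus $h'-h''d_Y^1$ factors through $g$, and $h=(h'-h''d_Y^1)f$ factors through $gf$.

It follows that if $\pr W\theta$ is decomposable, then $d_W^0$ and $gf$ factor through each other. By Lemma~\ref{lem:obscure}, $gf$ is an inflation.
\end{proof}

\subsection{Stable extensions}
\begin{dfn}
Let $A,C\in\T$. An extension $\delta\in\E^n(C,A)$ is \emph{exact} if it is decomposable and its distinguished pairs are $n$-exangles. It is \emph{stable} if $a\delta c$ is exact for all morphisms $a\colon A\to A'$ and $c\colon C'\to C$ in $\T$. The stable extensions form a subfunctor of $\E^n$, which we denote by $\Est$.
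\end{dfn}

It is not clear from the definition that a sum of stable extensions is even decomposable. We will obtain this together with Condition~\ref{cond:closed}. Put $\T_0=\T$. For $k\ge1$, let $\T_k$ be the class of objects $M$ admitting an $\s$-triangle $M\to T\to M_1\dra$ with $T\in\T$ and $M_1\in\T_{k-1}$. Dimension shifting shows
\begin{equation}\label{eq:Tk}
\E(\T_k,\T)=0\qquad(0\le k\le n-2).
\end{equation}
A morphism in $\T$ is the first differential of a decomposable pair exactly when it is an $\s$-inflation with cone in $\T_{n-1}$. We need a horseshoe lemma; compare \cite[Section 3]{Kv} for exact categories.

\begin{lem}\label{lem:horseshoe}
Let $1\le k\le n-1$. Let $\tri{M'}{}M{}{M''}\varepsilon$ and $\tri{M'}m{T'}{}{M'_1}{\varepsilon'}$ be $\s$-triangles with $M''\in\T_k$, $T'\in\T$ and $M'_1\in\T_{k-1}$. If $m\varepsilon=0$, then $M\in\T_k$.
\end{lem}
\begin{proof}
Since $m\varepsilon=0$, we have $\varepsilon=\varepsilon'c$ for some $c$. So (S$\op$) gives an $\s$-triangle $M\to M''\oplus T'\to M'_1\dra$. Take $M''\to T''\to M''_1\dra$ with $T''\in\T$ and $M''_1\in\T_{k-1}$. By (O) there are $\s$-triangles
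\[
M\to T''\oplus T'\to M_1\dra,\qquad M'_1\to M_1\to M''_1\dra.
\]
If $k=1$, the second one splits and $M_1\in\T$. If $k\ge2$, then $\E(M''_1,\T)=0$ by \eqref{eq:Tk}, and $M_1\in\T_{k-1}$ by induction on $k$.
\end{proof}

\begin{lem}\label{lem:generator}
Let $A,D,D'\in\T$, and let $\theta\in\E^n(D,A)$ and $\theta'\in\E^n(D',A)$ satisfy $\theta=\theta'c$ and $\theta'=\theta c'$. If $\theta'$ is decomposable, then so is $\theta$.
\end{lem}
\begin{proof}
Adding $0\to D\xrightarrow{1}D$ to the last triangle of a decomposition of $\theta'$ shows that $[\theta'\ 0]\in\E^n(D'\oplus D,A)$ is decomposable. Hence so is
\[
[0\ \theta]=[\theta'\ 0]\sm{1&c\\0&1}\sm{1&0\\-c'&1}.
\]
Let \eqref{eq:dec} be a decomposition of $[0\ \theta]$. By Lemma~\ref{lem:basic}(2) we have $\delta_n=[0\ \gamma]$. Realize $\gamma$ by $M^{n-1}\to B\to D$. Then $D'\oplus B\cong X^n\in\T$. Replacing the last two triangles by
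\begin{gather*}
\tri{M^{n-2}}{}{D'\oplus X^{n-1}}{}{D'\oplus M^{n-1}}{[0\ \delta_{n-1}]},\\
\tri{D'\oplus M^{n-1}}{}{D'\oplus B}{}D{\sm{0\\\gamma}}
\end{gather*}
gives a decomposition of $\delta_1\cdots\delta_{n-1}\gamma=\theta$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\theta\in\E^n(D,A)$ with $A,D\in\T$, and let $c\colon C\to D$ be a morphism in $\T$. Suppose that $\pr X{\theta c}$ and $\pr Z{d_X^0\theta}$ are decomposable. Then $\theta$ is decomposable. If $\theta c$ and $d_X^0\theta$ are exact, then so is $\theta$.
\end{prop}
\begin{proof}
Put $f=d_X^0$, $g=d_Z^0$ and $\zeta=f\theta$. Use \eqref{eq:dec} for $X$. Let $\zeta=\zeta_1\cdots\zeta_n$ come from the decomposition of $Z$, with $\zeta_1\in\E(N^1,X^1)$. By (O) we have $\s$-triangles
\[
\tri A{gf}{Z^1}{}L{},\qquad\tri{M^1}{}L{}{N^1}{e^1\zeta_1}.
\]
The product of $m^1e^1\zeta_1$ with $\zeta_2\cdots\zeta_n$ is $d_X^1d_X^0\theta=0$. So $m^1e^1\zeta_1=0$ by the dual of Lemma~\ref{lem:basic}(2), and Lemma~\ref{lem:horseshoe} gives $L\in\T_{n-1}$. Thus there is a decomposable pair $\pr W{\theta'}$ with $d_W^0=gf$.

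We apply Lemma~\ref{lem:basic}(3) to $W$, $Z$ and $X$ in turn. From $gf\theta=0$ we get $\theta=\theta'c_0$. From $g(f\theta')=0$ we get $f\theta'=\zeta c_1=f\theta c_1$, and then $\theta'-\theta c_1=\theta cc_2$, for suitable morphisms $c_i$. By Lemma~\ref{lem:generator}, there is a decomposable pair $\pr Y\theta$.

Proposition~\ref{prop:cone} gives a lift $h\colon X\to Y$ of $(1,c)$ with $[M_h]=\s^n(\zeta)$. Suppose that $\theta c$ and $\zeta$ are exact. Then $X$ and $M_h$ become exact in degrees $1,\dots,n$ after applying $\T(U,-)$ or $\T(-,U)$, for any $U\in\T$. By \eqref{eq:cone} the same holds for $Y$. Hence $\theta$ is exact.
\end{proof}

\begin{prop}\label{prop:closed}
$\Est$ is an additive subfunctor of $\E^n$ and satisfies Condition~\ref{cond:closed}.
\end{prop}
\begin{proof}
Let $\pr X\delta$ be decomposable with $\delta$ stable, and suppose that $\zeta=d_X^0\theta$ is stable. We claim that $\theta$ is stable. The hypothesis on $\theta$ passes to each $\theta c$. It also passes to each $a\theta$, with $\delta$ replaced by $a\delta$. Indeed, if $\pr{X'}{a\delta}$ is decomposable and $f\colon X\to X'$ lifts $(a,1)$, then $d_{X'}^0a\theta=f^1\zeta$. So it suffices to show that $\theta$ is exact.

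Take a decomposable pair $\pr Z\zeta$ and put $p=d_Z^n$. Since $d_X^0\theta p=0$, Lemma~\ref{lem:basic}(3) gives $\theta p=\delta c$ for some $c$. Hence $\theta p$ is exact. Take a decomposable pair $\pr V{\theta p}$. Since $(d_V^0\theta)p=0$, the dual of Lemma~\ref{lem:basic}(3) gives $d_V^0\theta=b\zeta$ for some $b$. Hence $d_V^0\theta$ is exact. By Proposition~\ref{prop:glue}, $\theta$ is exact. This proves the claim, and its dual follows in the same way.

As $n\ge2$, every zero extension has a decomposition consisting of split triangles, and is therefore stable. Let $\delta,\delta'\in\Est(C,A)$ and let $\pr X\delta$ be decomposable. Then $d_X^0(\delta-\delta')=(-d_X^0)\delta'$ is stable, and so $\delta-\delta'$ is stable by the claim.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $n\ge2$, and let $\T$ be any $n$-rigid subcategory of $(\C,\E,\s)$. Then $(\T,\Est,\s^n)$ is an $n$-exangulated category. Moreover, $\Est$ contains every subfunctor $\G\subseteq\E^n$ of decomposable extensions for which $(\T,\G,\s^n)$ is $n$-exangulated.
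\end{thm}
\begin{proof}
(R1) holds by the definition of $\Est$, and the other axioms hold by Propositions~\ref{prop:axioms} and~\ref{prop:closed}. If $\G$ is as stated and $\delta\in\G$, then each $a\delta c$ lies in $\G$ and is exact by (R1). Thus $\delta$ is stable.
\end{proof}

Following \cite{Kv}, call $\T$ \emph{closed under $n$-extensions} if every element of $\E^n(C,A)$ with $A,C\in\T$ is decomposable.

\begin{cor}\label{cor:extclosed}
Let $\T$ be $n$-rigid and closed under $n$-extensions. Then $(\T,\E^n,\s^n)$ satisfies all axioms except possibly {\rm(R1)}. It is $n$-exangulated if $\C$ is an exact category. It is also $n$-exangulated if $\C$ is an extension-closed subcategory of a triangulated category $\D$ with $\D(\T,\T[-k])=0$ for $1\le k\le n-1$.
\end{cor}
\begin{proof}
Condition~\ref{cond:closed} is trivial for $\G=\E^n$, so Proposition~\ref{prop:axioms} applies. For (R1), by Lemma~\ref{lem:basic} and duality it suffices to show that $\C(U,m^i)$ is injective for $U\in\T$ and $1\le i\le n-1$. This is clear for exact $\C$. In the second case, the kernel is a quotient of $\D(U,M^{i+1}[-1])$. This group vanishes because $M^{i+1}[-1]$ is an iterated extension of objects of $\T[-k]$ with $1\le k\le n-i$.
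\end{proof}

\section{The case of $n$-cluster tilting subcategories}\label{sec:CT}

\begin{dfn}
A subcategory $\T\subseteq\C$ is \emph{$n$-cluster tilting} if the following hold.
\begin{enumerate}
\item Every object of $\C$ has a right $\T$-approximation which is an $\s$-deflation, and a left $\T$-approximation which is an $\s$-inflation.
\item $\T$ is the class of all $M$ with $\E^k(\T,M)=0$ for $1\le k\le n-1$, and also the class of all $M$ with $\E^k(M,\T)=0$ for $1\le k\le n-1$.
\end{enumerate}
\end{dfn}

This is the usual notion for exact and for triangulated categories. If $\C$ has enough projectives and injectives, it agrees with \cite[Definition 5.19]{HLN} by \cite[Remark 5.20]{HLN}. In this section $\T$ is $n$-cluster tilting, and approximations are always chosen as in (1).

\subsection{Existence of decompositions}
\begin{lem}\label{lem:complete}
Let $K^{i-1}\to T^i\to K^i\dra$, for $1\le i\le n-1$, be $\s$-triangles whose inflations are left $\T$-approximations. Then $K^{n-1}\in\T$. Hence every $\s$-inflation between objects of $\T$ is the first differential of a decomposable pair. The dual statements also hold.
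\end{lem}
\begin{proof}
Let $U\in\T$. The approximation property gives $\E(K^i,U)=0$ for $i\ge1$. For $1\le k\le n-1$, dimension shifting shows that $\E^k(K^{n-1},U)$ is a quotient of $\E(K^{n-k},U)=0$.
\end{proof}

\begin{prop}\label{prop:exist}
$\T$ is closed under $n$-extensions.
\end{prop}
\begin{proof}
Let $\delta\in\E^n(C,A)$ with $A,C\in\T$. By Fact~\ref{fact:high}(2), some $\s$-inflation starting at $A$ annihilates $\delta$. Composing it with an $\s$-inflation into an object of $\T$ and using Lemma~\ref{lem:complete}, we find a decomposable pair $\pr W\rho$ with $d_W^0\delta=0$. Thus $\delta=\rho c$ for some $c$. Let $\rho_n$ be the last factor of $\rho$, and let $B\to C$ be the deflation in an $\s$-triangle realizing $\rho_nc$. Let $e^n\colon X^n\to C$ be its composite with a right $\T$-approximation $X^n\to B$. For $U\in\T$ and $u\colon U\to C$, Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:ann}
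\delta u=0\iff\rho_ncu=0\iff u\text{ factors through }e^n.
\end{equation}

Complete $e^n$ to $\s$-triangles \eqref{eq:dec} for $2\le i\le n$, where $e^i$ is a right $\T$-approximation for $i\le n-1$. We have $\delta e^n=0$, and $\E^i(X^i,A)=0$ for $2\le i\le n-1$. So we can divide $\delta$ on the right by $\delta_n,\dots,\delta_2$ in turn, and obtain $\delta=\delta_1\cdots\delta_n$ with $\delta_1\in\E(M^1,A)$. Realize $\delta_1$ by $A\to X^1\to M^1$. It remains to show $X^1\in\T$.

For $U\in\T$ and $1\le k\le n-1$, the group $\E^k(U,X^1)$ is isomorphic to the kernel of multiplication by $\delta_1$ on $\E^k(U,M^1)$. By dimension shifting, an element of this kernel has the form $\delta_2\cdots\delta_{k+1}u$ with $u\colon U\to M^{k+1}$. If $k\le n-2$, then $u$ factors through the approximation $e^{k+1}$. If $k=n-1$, then $\delta u=0$, and $u$ factors through $e^n$ by \eqref{eq:ann}. In both cases $\delta_{k+1}u=0$. Hence $\E^k(U,X^1)=0$.
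\end{proof}

\subsection{The criterion for exactness}
We call a morphism $x$ \emph{monic on $\T$} if $\C(U,x)$ is injective for all $U\in\T$, and define \emph{epic on $\T$} dually.

\begin{cond}\label{cond:N}
For every $\s$-triangle $\tri AxByC{}$ the following hold.
\begin{itemize}
\item[(N1)] If $\E^{n-1}(\T,C)=0$, then $x$ is monic on $\T$.
\item[(N2)] If $\E^{n-1}(A,\T)=0$, then $y$ is epic on $\T$.
\end{itemize}
\end{cond}

\begin{rem}
Suppose that $\C$ has enough projectives and injectives. Then \cite[Condition 5.21]{HLN} asks for (N1) for one triangle with projective middle term over each such $C$, and dually. It is equivalent to Condition~\ref{cond:N} by \cite[Proposition 5.25]{HLN}.
\end{rem}

\begin{prop}\label{prop:N1}
Condition {\rm(N1)} holds if and only if $\T(U,X)$ is exact at $X^1,\dots,X^n$ for all $U\in\T$ and all decomposable $\pr X\delta$. Dually for {\rm(N2)}.
\end{prop}
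\begin{proof}
By Lemma~\ref{lem:basic}, the exactness means that $m^1,\dots,m^{n-1}$ are monic on $\T$ in every decomposition. This follows from (N1) by Lemma~\ref{lem:basic}(1).

Conversely, assume that these morphisms are always monic on $\T$. Let $\Zc$ be the class of objects $C$ such that the inflation of every $\s$-triangle ending in $C$ is monic on $\T$. We show that $\Zc$ contains every $C$ with $\E^{n-1}(\T,C)=0$.

\emph{Step 1: $\Zc$ is closed under direct summands and extensions.} For summands, add a triangle $0\to C'\xrightarrow{1}C'$. Let $A\to B\to C\dra$ be an $\s$-triangle with $A,C\in\Zc$, and let $K\xrightarrow{x}E\to B\dra$ be any $\s$-triangle. By (O$\op$) we have $x=hd$ for $\s$-triangles $K\xrightarrow{d}K'\to A\dra$ and $K'\xrightarrow{h}E\to C\dra$. Both $d$ and $h$ are monic on $\T$, hence so is $x$.

\emph{Step 2: let $\tri AxB{}C\delta$ and $\tri{A'}{x'}{B'}{y'}C{}$ be $\s$-triangles with $x'$ monic on $\T$. If $\delta y'=0$ or $B'\in\Zc$, then $x$ is monic on $\T$.} Use the notation of (P). In either case $m$ is monic on $\T$. Let $u\colon U\to A$ satisfy $xu=0$, with $U\in\T$. Then $pmu=0$, so $mu=m'u'$ for some $u'$. Now $x'u'=p'mu=0$. Hence $u'=0$, and so $u=0$.

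\emph{Step 3: $\T\subseteq\Zc$.} Let $\tri AxB{}C\delta$ be an $\s$-triangle with $C\in\T$. Compose $B\to C$ with a right $\T$-approximation of $B$. We get an $\s$-deflation $y'$ in $\T$ with $\delta y'=0$. By Lemma~\ref{lem:complete}, $y'$ is the deflation $e^n$ of some decomposition. Since $m^{n-1}$ is monic on $\T$, Step 2 applies.

Put $\Sc_1=\T_1$, and let $\Sc_{j+1}$ be the class of cocones of right $\T$-approximations of objects of $\Sc_j$. By the dual of Lemma~\ref{lem:complete}, for $1\le j\le n-2$ each object of $\Sc_j$ is the term $M^{n-j}$ of some decomposition. There $m^{n-j-1}$ is monic on $\T$ and $X^{n-j}\in\Zc$. By Step 2,
\begin{equation}\label{eq:special}
\Sc_j\subseteq\Zc\qquad(1\le j\le n-2).
\end{equation}

\emph{Step 4: for $j\ge1$ and $C\in\T_j$ there is an $\s$-triangle}
\[
\tri K{}{T\oplus C}{[r\ x]}{C'}{}
\]
\emph{with $K\in\T_{j-1}$ and $C'\in\Sc_j$, in which $r\colon T\to C'$ is a right $\T$-approximation.} For $j=1$ take $x=1_C$; the triangle splits and $K\cong T$. Now let $C\in\T_{j+1}$, with an $\s$-triangle $C\to T^0\xrightarrow{t}N\dra$ where $T^0\in\T$ and $N\in\T_j$. Take the triangle $K\to T\oplus N\xrightarrow{[r\ x]}N'\dra$ given by induction. Applying (O$\op$) to the deflations $1_T\oplus t$ and $[r\ x]$ yields
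\[
\tri{C'}{}{T\oplus T^0}{[r\ xt]}{N'}{},\qquad\tri C{x'}{C'}yK{}.
\]
As $[r\ xt]$ is a right $\T$-approximation, $C'\in\Sc_{j+1}$. Let $\tri L{}{T'}{r'}{C'}\rho$ be an $\s$-triangle with $r'$ a right $\T$-approximation. Applying (O$\op$) to $r'$ and $y$ yields
\[
K'\to T'\to K\dra,\qquad\tri L{}{K'}{}C{\rho x'}.
\]
The first shows $K'\in\T_j$. From the second, (S$\op$) produces the required triangle $K'\to T'\oplus C\xrightarrow{[r'\ x']}C'\dra$.

By Steps 1, 3, 4 and \eqref{eq:special}, induction on $j$ gives $\T_j\subseteq\Zc$ for $0\le j\le n-2$.

\emph{Step 5: if $\E^{n-1}(\T,C)=0$, then $C\in\T_{n-2}$.} Take triangles as in Lemma~\ref{lem:complete} with $K^0=C$. For $U\in\T$, dimension shifting embeds $\E(U,K^{n-2})$ in $\E^{n-1}(U,C)=0$. Since $K^{n-1}\in\T$, the last triangle splits. So $K^{n-2}$ is a direct summand of $T^{n-1}$ and lies in $\T$. This means $C\in\T_{n-2}$, and completes the proof.
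\end{proof}

Part of the exactness is forced by the existence of any $n$-exangle with the given class.

\begin{lem}\label{lem:any}
Let $\pr X\delta$ be decomposable, and suppose that $\pr Y\delta$ is an $n$-exangle in $\T$ for some $Y$. Then $\T(U,X)$ is exact at $X^1$ and $\T(X,U)$ is exact at $X^n$, for all $U\in\T$. In particular, if $n=2$ then $\delta$ is exact.
\end{lem}
\begin{proof}
Both $d_X^0$ and $d_Y^0$ annihilate $\delta$, so $d_Y^0=qd_X^0$ and $d_X^0=pd_Y^0$ for some $p,q$. By the dual of Lemma~\ref{lem:basic}(3), both $d_Y^1q$ and $1-pq$ factor through $d_X^1$. Let $u\colon U\to X^1$ satisfy $d_X^1u=0$. Then $d_Y^1qu=0$, so $qu=d_Y^0v$ for some $v$, and $u=pqu=d_X^0v$. The second assertion is dual. For $n=2$, the remaining exactness is in Lemma~\ref{lem:basic}(3) and its dual.
\end{proof}

\begin{thm}\label{thm:CT}
Let $n\ge2$, and let $\T$ be any $n$-cluster tilting subcategory of $(\C,\E,\s)$. Then $\s^n$ is a realization of $\E^n$ on $\T$, and $(\T,\E^n,\s^n)$ satisfies all axioms of an $n$-exangulated category except possibly {\rm(R1)}. Moreover, the following are equivalent.
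\begin{enumerate}
\item $(\T,\E^n,\s^n)$ is $n$-exangulated.
\item $\Est=\E^n$.
\item $\T$ satisfies Condition~\ref{cond:N}.
\end{enumerate}
If $n=2$, they are also equivalent to the existence of any exact realization of $\E^2$ on $\T$.
\end{thm}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:exist} and Corollary~\ref{cor:extclosed}. Hence (1) and (2) both say that every element of $\E^n$ is exact. This is equivalent to (3) by Proposition~\ref{prop:N1} and Lemma~\ref{lem:basic}. The last assertion follows from Lemma~\ref{lem:any}.
\end{proof}

\section{Examples}\label{sec:ex}
We first compare with the classical cases, and then show that the statements above are sharp. Let $\Bbbk$ be an algebraically closed field.

\subsection{Exact and triangulated categories}
Let $\C$ be exact. Then $\s^n$-inflations are monomorphisms, since a monomorphism factors through each of them, and dually for $\s^n$-deflations. An $n$-exangulated category with these properties is $n$-exact by \cite[Theorem C]{Kl1}. So Theorem~\ref{thm:rigid} puts a canonical $n$-exact structure on every $n$-rigid subcategory of $\C$. For $n$-cluster tilting subcategories this recovers the result of \cite{J} and \cite{Kv}.

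Let $\C$ be triangulated and $\T$ be $n$-cluster tilting. Applying (N1) to the triangles $T[-k]\to0\to T[1-k]\dra$ with $T\in\T$ gives $\C(\T,\T[-k])=0$ for $1\le k\le n-1$. This vanishing is equivalent to $\T[n]=\T$, and it implies (R1) by Corollary~\ref{cor:extclosed}. Thus $(\T,\E^n,\s^n)$ is $n$-exangulated exactly under the hypothesis of \cite{GKO}. When that hypothesis fails, Theorem~\ref{thm:rigid} can still give a nontrivial structure.

\begin{ex}
The cluster category of type $A_4$ has a $2$-cluster tilting subcategory $\T=\add(T_1\oplus\cdots\oplus T_4)$ generated by morphisms
\[
T_1\xrightarrow{\alpha}T_2\xrightarrow{\beta}T_3\xrightarrow{\gamma}T_1,\qquad T_3\xrightarrow{\mu}T_4
\]
with relations $\beta\alpha=\gamma\beta=\alpha\gamma=0$ \cite{CCS}. Splicing the two exchange triangles at $T_1$ gives a decomposable pair
\[
T_1\xrightarrow{\alpha}T_2\xrightarrow{\lambda\beta}T_3\xrightarrow{\gamma}T_1\overset{\delta}{\dra}.
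\]
Here $\lambda\in\Bbbk$ is nonzero, because the middle map is a weak kernel of $\gamma$. The relations show that this is a $2$-exangle, and $\delta\ne0$ as $\alpha$ does not split. In $\T$, every non-section starting at $T_1$ factors through $\alpha$, and every non-retraction ending at $T_1$ factors through $\gamma$. Hence each $a\delta c$ is zero or isomorphic to the direct sum of $\delta$ and a zero extension. So $\delta$ is stable. On the other hand, the exchange triangles at $T_4$ splice to $T_4\to0\to T_3\xrightarrow{\mu}T_4$, which is not exact under $\T(-,T_3)$. Therefore $0\ne\E^2_{\mathrm{st}}\ne\E^2$.
\end{ex}

\subsection{Subcategories which are not nicely embedded}
\begin{ex}\label{ex:A2}
Let $\D$ be the bounded derived category of a quiver of type $A_2$ over $\Bbbk$. Its indecomposables can be labelled $V_r$ for $r\in\mathbb Z$, so that $V_r[1]=V_{r+3}$ and there are triangles $V_r\to V_{r+1}\to V_{r+2}\to V_{r+3}$. The space $\D(V_r,V_s)$ is one-dimensional if $s-r\in\{0,1\}$ and is zero otherwise. Fix $1\le j\le n$ and put
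\[
I=V_1,\qquad M^a=V_{3(a-j+1)}\ \ (0\le a<j),\qquad M^a=V_{3(a-j)+2}\ \ (j\le a\le n).
\]
For $k\ge1$, the only nonzero spaces $\D(M,N[k])$ between these objects are $\D(M^a,M^{a-k}[k])\cong\Bbbk$. For $k=1$ they correspond to triangles
\begin{equation}\label{eq:exdec}
M^{a-1}\to X^a\to M^a\dra,\qquad X^j=I,\quad X^a=0\ \ (a\ne j).
\end{equation}
Let $\C=\add(I\oplus M^0\oplus\cdots\oplus M^n)$. Diagonalizing matrices over $\Bbbk$ shows that every extension between objects of $\C$ is a direct sum of a split one and copies of those in \eqref{eq:exdec}. So $\C$ is extension-closed in $\D$, hence extriangulated. It is Krull--Schmidt, and has enough projectives $\add(M^0\oplus I)$ and enough injectives $\add(I\oplus M^n)$. Dimension shifting gives $\E^k=\D(-,-[k])$ on $\C$. It follows that
\[
\T=\add(M^0\oplus I\oplus M^n)
\]
is $n$-cluster tilting in $\C$. The triangles \eqref{eq:exdec} decompose a generator $\delta$ of $\E^n(M^n,M^0)$. Every element of $\E^n$ on $\T$ is isomorphic to a direct sum of copies of $\delta$ and a zero extension.

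\begin{enumerate}
\item Let $j=1$. The complex $X$ is $V_0\to V_1\to0\to\cdots\to0\to M^n$, and $\T(I,X)$ is not exact at $X^1$. By Lemma~\ref{lem:any} there is no $n$-exangle in $\T$ with class $\delta$. Thus \emph{$\E^n$ has no exact realization on $\T$}. However, $\T(X,U)$ is exact at $X^1,\dots,X^n$ for every $U\in\T$. So (N2) holds and (N1) fails, by Proposition~\ref{prop:N1}. Dually, for $j=n$, (N1) holds and (N2) fails. Neither half of Condition~\ref{cond:N} can be omitted.

\item Let $1<j<n$. Both differentials at $X^j=I$ vanish, so $\delta$ is not exact. There are no nonzero morphisms between distinct indecomposables of $\T$. Hence $(\T,\E^n)$ is equivalent, as a category with a bifunctor, to $\add(S_1\oplus S_1[n]\oplus S_2)$ in the bounded derived category of $\Bbbk\times\Bbbk$, where $S_1,S_2$ are the simple modules. The latter is $n$-exangulated by Corollary~\ref{cor:extclosed}. So $(\T,\E^n)$ has an $n$-exangulated structure which is not the induced one, and the last assertion of Theorem~\ref{thm:CT} fails for every $n\ge3$.
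\end{enumerate}
\end{ex}

\end{document}
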